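\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\hth}{\hat\theta}
\newcommand{\dist}{{\rm dist}}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\underline{Proof}\quad}
\newcommand{\fin}{$\;\diamond$\par\medskip}
\newcommand{\step}[2]{\par\medskip $(#1)$ \ {\it #2}\par\smallskip}

\begin{document}

\title{\bf A Varadhan Formula\\ for Relativistic Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithmic behaviour of the heat kernel of the relativistic diffusion when the proper time $s$ goes to 0. Minkowski space comes first, then any globally hyperbolic space-time, and the Schwarzschild space serves as an example. Between any two chronologically related points, minus the logarithm of the kernel is equivalent to a least action, of order $(\log s)^2/s$. The constant in front detects conjugate points and caustics of light rays. For almost every pair of points we obtain two further terms.
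\end{abstract}

\section{Introduction}

Varadhan's formula [V] reads the distance of a Riemannian manifold off the small time behaviour of its heat kernel, and L\'eandre [L] proved its sub-Riemannian version. In Lorentzian geometry the part of Brownian motion is played by the diffusion of Dudley [D], which Franchi and Le Jan ([F-LJ1], [F-LJ2]) defined on any space-time. Its noise acts on the velocity alone, it is hypoelliptic only thanks to the drift, and no distance comes with it.

The small time behaviour of its kernel has been an open problem, already in flat space. Franchi, who raised it, found equivalents for three simpler diffusions ([F1], [F2], [F3]), and Perruchaud [P] expanded the kernel of one of them near the diagonal. For the relativistic diffusion itself, the closest results we know are Tardif's estimate [T] of the Green function at the diagonal, and the lower bounds of [A-P-R], in dimension $1+1$ and with unspecified constants.

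Section \ref{sec.M} states our result for Minkowski space. Set $L=\log(1/s)$. A particle which must go from $x$ to $y$ while ageing only by $s$ has to stay near light rays. For each light segment, its velocity travels out to a hyperbolic distance about $L$ and comes back. Two segments are needed, so that the kernel is roughly $\exp(-(4L)^2/2\sigma^2s)$. The rate $L^2/s$ is familiar from exponential functionals of Brownian motion; see [G].

Section \ref{sec.G} contains the main theorem, which is proved in Section \ref{sec.P}. In any globally hyperbolic space-time, and for any chronologically related points, the logarithm of the kernel is governed by the least integral of the squared acceleration. The coefficient 4 persists generically, and the lower order terms are given by an optimal once broken light ray. But 4 becomes 3 on a light ray which has passed a conjugate point, and $2+2/(j+1)$ on a caustic of type $A_j$. In Riemannian geometry, such singularities affect only the power of $s$ in front of the exponential ([B-B-C-N]). Here they change the exponential itself.

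In Section \ref{sec.S} we work this out in the Schwarzschild space, where the coefficient is 3 on the light rays which turn by more than $\pi$ around the hole.

\section{The heat kernel in Minkowski space}\label{sec.M}

Let $d\ge2$. For vectors $b=(b^0,\vec b)$ of $\R^{1,d}$, set $\lp ab=a^0b^0-\vec a\cdot\vec b$, and denote by $|b|$ the Euclidean norm. The future unit vectors form the hyperbolic space $\Hy$, with $\cosh\dist(a,b)=\lp ab$. The \emph{direction} of $b$ is $\vec b/|\vec b|$. For a direction $\theta$, we set $\hth:=(1,\theta)$.

Dudley's diffusion started from $z=(x,u)$ is $(x+\int_0^sB_t\,dt,\,B_s)$, where $B$ has generator $\frac{\sigma^2}2\Delta$ on $\Hy$ and $B_0=u$. We choose coordinates in which $u=(1,0)$. Let $p_s(z,z')$ be the density at $z'=(y,v)$, and
$$L:=\log(1/s),\qquad D_s:=\sigma\sqrt{-2s\log p_s(z,z')}\,.$$
All limits are taken as $s\to0$, and $c,C$ are positive constants independent of $s$.

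\begin{theo}\label{th.M}
If $y-x$ is future timelike, with $\tau^2=\lp{y-x}{y-x}$, then
$$D_s=4\log\frac{4L}{es}+\log\Big(4\tau^2\min\lp u{k_1}\lp{k_2}v\Big)+o(1),$$
the minimum being over the decompositions $y-x=k_1+k_2$ into future null vectors. In particular, if $u=v=(y-x)/\tau$, then $\tau=\lim\frac{es}{4L}\,e^{D_s/4}$.
\end{theo}

This is a case of Theorem \ref{th.G} below. We gather now what the proof needs about $\Hy$. For any non-zero future causal $a$, the function $\log\lp a\cdot$ is 1-Lipschitz on $\Hy$. If $\dist(b,b')\le\delta\le1$, then
\begin{equation}\label{h1}
|b-b'|\le C\delta\,b^0,\qquad|\lp\hth{b-b'}|\le C\delta\,\lp\hth b .
\end{equation}
The deviation of $b\in\Hy$ from the direction $\theta$ is measured by
\begin{equation}\label{h2}
Q_\theta(b):=2b^0\lp\hth b=1+|b-b^0\hth|^2\ \ge\ \lp\hth b^2 .
\end{equation}
On a geodesic segment $[a,b]$ of length $\delta$, the point at distance $r$ from $a$ is $\alpha a+\alpha'b$, with
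\begin{equation}\label{h3}
\alpha=\frac{\sinh(\delta-r)}{\sinh\delta}\le e^{-r},\qquad\alpha'=\frac{\sinh r}{\sinh\delta}\le e^{r-\delta},\qquad2\alpha\alpha'\lp ab\le1 .
\end{equation}

The \emph{action} of a path in $\Hy$ is the integral of its squared speed. For a path $B$ which is merely continuous, cut $[0,s]$ into $n=\lceil1/s\rceil$ intervals of length $\eta=s/n\le s^2$. Let $\mu_i$ be the largest distance of $B$, during the $i$-th interval, from its position at the start of that interval. Set
$$I(B):=\sum_i\mu_i^2/\eta .$$
This is at most the action of $B$. The piecewise geodesic interpolation $\bar B$ of $B$ has action at most $I(B)$, and $\dist(B,\bar B)\le2\mu_i$ on the $i$-th interval.

\begin{lem}\label{l.prob}
For $I\le25L^2/s$, the hyperbolic Brownian motion satisfies
$$\PP(I(B)\ge I)\le\exp\big(-I/2\sigma^2+C(\log L)/s\big).$$
\end{lem}
\pf The distance $\rho_t=\dist(u,B_t)$ solves $d\rho=\sigma\,dw+\frac{\sigma^2}2(d-1)\coth\rho\,dt$. As $\coth\rho\le1+1/\rho$, we have
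\begin{equation}\label{bes}
\rho_t\le\sigma R_t+Ct ,
\end{equation}
$R$ being the $d$-dimensional Bessel process driven by $w$. Put $q=L^{-2}$ and $R^*=\max_{[0,\eta]}R$. Doob's $L^2$ inequality gives $\EE\exp((1-q)R^{*2}/2\eta)\le4q^{-d/2}$. The $\mu_i$ are independent, and by (\ref{bes}) each $\mu_i^2$ is dominated in law by $(1+q)\sigma^2R^{*2}+C\eta^2/q$. So the probability is at most $(4q^{-d/2})^n\exp(-(1-2q)(I-1)/2\sigma^2)$. \fin

A Lipschitz path $B^*$ issued from $u$ has a unique \emph{lift} $G$ in $SO(1,d)$ such that $G_0={\rm Id}$, $G_tu=B^*_t$ and $G^{-1}\dot G=\sum_ja_jE_j$, where the $E_j$ generate the boosts. Its speed is $|a|$. We denote by $J(B^*)$ the sum of the supremum and of the total variation of $a$. Let $\Omega_s$ be the set of continuous paths $\omega$ on $[0,s]$, issued from $u$ and staying within $C_1s$ of $u$, where $C_1-1$ is the constant of (\ref{bes}).

\begin{lem}\label{l.tube}
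There is a measure $\QQ$ on $\Omega_s$, of mass at least $e^{-C/s}$, such that for any $B^*$ of action at most $I=O(L^2/s)$ and any functional $F\ge0$,
$$\EE F(B)\ \ge\ \exp\big(-I/2\sigma^2-CsJ(B^*)-1\big)\int F(G\omega)\,\QQ(d\omega).$$
\end{lem}
\pf Let $\omega$ be a hyperbolic Brownian motion, $N$ its martingale part in $\R^{1,d}$, and $M^j=\int(\omega^0dN^j-\omega^jdN^0)$. By (\ref{bes}), $\PP(\Omega_s)\ge e^{-C/s}$. On $\Omega_s$ we have $N^j=O(s)$, and $M^j-N^j$ has a bracket $O(s^5)$. Hence $|M|\le Cs$ on $\Omega_s$, outside an event of probability $O(e^{-c/s^3})$. Let $\QQ$ be the law of $\omega$, restricted to the part of $\Omega_s$ where $|M|\le Cs$.

The process $G^{-1}B$ is a Brownian motion with drift $-Y_t$, where $Y_t(b)=\sum_ja_j(t)E_jb$ has hyperbolic norm at most $b^0|a|$. Its Girsanov density is
$$\exp\Big(-\sigma^{-2}\!\int a\cdot dM-{\textstyle\frac1{2\sigma^2}}\int\|Y_t(\omega_t)\|^2dt\Big).$$
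Under $\QQ$, the first integral is $O(sJ(B^*))$ by parts, and the second is at most $(1+Cs^2)I$. \fin

\section{Passage to General Relativity}\label{sec.G}

Let $\M$ be a smooth globally hyperbolic space-time of dimension $d+1$, and $T^1\M$ its bundle of future unit vectors. The relativistic diffusion $Z=(\xi,\dot\xi)$ has generator $\mathcal G=\mathcal L_0+\frac{\sigma^2}2\Delta_v$, where $\mathcal L_0$ generates the geodesic flow and $\Delta_v$ is the vertical Laplacian. It is killed if it explodes.

Let $p_t(z,z')$ be its kernel with respect to the Liouville measure, extended by 0 for $t\le0$. Away from $\{t=0,\,z=z'\}$, it is annihilated by $2\partial_t-\mathcal G_z-\mathcal G^*_{z'}$. Two brackets of $\mathcal L_0$ with vertical fields give all horizontal directions, so that $p$ is smooth there, by H\"ormander's theorem [H]. It vanishes unless $y$ is in the chronological future $I^+(x)$. From now on we fix $z=(x,u)$ and $z'=(y,v)$ with $y\in I^+(x)$, and define $D_s$ as before.

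Identify $T_x\M$ with $\R^{1,d}$. A \emph{control} is an integrable function $f$ from an interval into $\R^{1,d}$, and $\|f\|$ is its $L^1$ norm. Its \emph{development} is the curve issued from $x$ with $\dot\xi_t=\Pi_tf_t$, where $\Pi_t$ is the parallel transport along $\xi$. We denote by $\Xi(f)$ the final point and by $\Pi(f)$ the final transport. They do not depend on the parametrization of the curve $\int f$, so that in comparing two controls we may reparametrize them and insert intervals on which they vanish.

A path $B$ in $\Hy$, on $[0,T]$, is a control with \emph{final state} $(\Xi(B),\Pi(B)B_T)$. By ([F-LJ2], Theorem 1), $Z$ is the development of the hyperbolic Brownian motion. Let $\cS_s$ be the infimum of the actions of the paths on $[0,s]$, issued from $u$, with final state $z'$. Thus $\cS_s$ \emph{is the least integral of the squared proper acceleration, among the timelike curves of proper time $s$ from $z$ to $z'$}.

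A \emph{pair} $(k_1,k_2)$ of future null or zero vectors stands for a control which runs through the segment $k_1$ and then $k_2$. It develops into a once broken light ray. It is \emph{regular} if $k_1,k_2\neq0$ and $\Xi$, as a function of the pair, is a submersion there. Set
$$\Phi(z,z'):=\min\Big\{\lp u{k_1}\lp{k_1}{k_2}\lp{\Pi(k_1,k_2)k_2}v\ \Big|\ \Xi(k_1,k_2)=y\Big\}.$$
Such pairs exist: a past light ray from $y$ must leave $J^+(x)$, and it does so at $x$ or on a light ray from $x$. They form a compact set, by Lemma \ref{l.dev} below. We have $\Phi=0$ exactly when a light ray joins $x$ to $y$. Let $z'_r=(y_r,v_r)$ be the image of $z'$ under the geodesic flow at time $-r$, and $\varphi(r):=\Phi(z,z'_r)$.

Consider a light ray $\gamma:[0,1]\to\M$ from $x$ to $y$, with $\dot\gamma(0)=k=k^0\hth_0$, and a point $\gamma(m)$, $0<m<1$, not conjugate to $y$. The map $(k_2,r)\mapsto\Xi(mk,k_2)-y_r$, read in a chart, is a local diffeomorphism at $((1-m)k,0)$. Indeed the variations of $k_2$ span $\dot\gamma(1)^\perp$, which does not contain $v$. So there are smooth functions $k_2(\theta)$ and $r(\theta)$ near $\theta_0$ such that
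\begin{equation}\label{fer}
\Xi(mk^0\hth,k_2(\theta))=y_{r(\theta)} .
\end{equation}
Up to its sign, $r(\theta)$ is the arrival time of Fermat's principle; see [Pk]. We say that $y$ is a \emph{caustic point of type} $A_j$ on $\gamma$ $(j\ge2)$ if, for some $\gamma(m)$ conjugate to neither end, $r=w_1^{j+1}\pm w_2^2\pm\dots\pm w_{d-1}^2$ in suitable coordinates centred at $\theta_0$. The fold is $A_2$.

\begin{theo}\label{th.G}
Let $\M$ be globally hyperbolic, and $y\in I^+(x)$.

\noindent 1) We have $\ \log p_s(z,z')\sim-\cS_s/2\sigma^2$, \ and $\ 2L-o(L)\le D_s\le4L+o(L)$.

\noindent 2) If no light ray joins $x$ to $y$, and if some regular pair realizes $\Phi(z,z')$, then
$$D_s=4\log\frac{4L}{es}+\log\big(8\,\Phi(z,z')\big)+o(1).$$
This is the case, for all $u$ and $v$, when $y$ lies in an open subset of full measure of $I^+(x)$.

\noindent 3) If no light ray from $x$ to $y$ contains a point conjugate to $x$, then $D_s\sim4L$.

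\noindent 4) If some light ray from $x$ to $y$ contains such a point, but $y$ is conjugate to $x$ along none of them, then $D_s\sim3L$.

\noindent 5) If $\varphi(r)=r^{2\vartheta+o(1)}$ as $r\searrow0$, with $\frac12\le\vartheta\le1$, then $D_s\sim(4-2\vartheta)L$. In particular, if $y$ is a caustic point of type $A_j$ on one light ray from $x$, and is conjugate to $x$ along no other, then $D_s\sim\big(2+\frac2{j+1}\big)L$.
\end{theo}

Assertion 1) has no exception. Assertions 3) to 5) evaluate it except at certain points $y$ conjugate to $x$, for which we do not compute the coefficient. Theorem \ref{th.M} follows from 2): in flat space $\lp{k_1}{k_2}=\tau^2/2$, and $k_1^\perp+k_2^\perp=\R^{1,d}$, so that every pair is regular.

\medskip
The proof rests on five lemmas. Points near $y$ are read in a fixed chart. Fix $y^+\in I^+(y)$, and call a control \emph{admissible} if its values are future causal or zero, and its development stays in the compact set $J^+(x)\cap J^-(y^+)$.

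\begin{lem}\label{l.dev}
Admissible controls have bounded norm, and their transports $\Pi_t$ stay in a compact set. On $L^1$ balls of a fixed radius around them, $\xi_t$ and $\Pi_t$ are smooth functions of the control, with bounded first and second derivatives.

Suppose that $f$ lies in such a ball, ends near $y$, and is within $h$ of a control $k$ whose values are non-negative multiples of $\hth$. For $h$ small and $\nu=\Pi(k)\hth$, we have
\begin{gather}
\lp\nu{d\Xi(f)g}=\int\lp\hth g+O(h\|g\|),\qquad d\Xi(f)(\chi\hth)=\nu\int\chi+O(h\|\chi\|),\label{g1}\\
\lp\nu{\Xi(f)-\Xi(k)}=\int\lp\hth f+O(h^2),\label{g2}
\end{gather}
for any control $g$ and any integrable real function $\chi$.
\end{lem}
\pf By global hyperbolicity, the causal curves in a compact set have bounded length for an auxiliary Riemannian metric. This bounds $\Pi_t$ and its inverse, and then $\|f\|$. The development solves an equation on the frame bundle which is linear in $f$, so that Gronwall's lemma bounds the derivatives.

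At $f=k$, the variation field $Y$ in the direction $g$ has covariant derivative $\Pi_t(g_t+\Theta_tk_t)$, where $\Theta_t\in so(1,d)$ is the variation of the frame. Since $\lp\hth{\Theta_t\hth}=0$, the derivative of $\lp{\Pi_t\hth}{Y_t}$ is $\lp\hth{g_t}$. Adding $\chi\hth$ to $k$ only changes the length of the ray. This gives (\ref{g1}) for $h=0$, and the bound on second derivatives gives the rest. \fin

In particular, for pairs $k_i=k_i^0\hth_i$ ending near $y$, the product which defines $\Phi$ is comparable to $(k_1^0k_2^0|\theta_1-\theta_2|)^2$. A pair realizing $\varphi(r)$ is thus within $C\sqrt{\varphi(r)}$ of a single null segment.

Fix a relatively compact neighbourhood $O'$ of $z'$ whose closure does not contain $z$, and a small ball $O$ centred at $z'$, with $\bar O\subset O'$. In a time $s$ spent in $O'$, the point $\xi$ moves by at most $C_0s$. Let $\cA$ be the set of continuous paths $B$ on $[0,s]$, issued from $u$, whose development satisfies at some time $T\le s$:
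$$Z_T\in\bar O,\qquad\xi_T\in J^-(y),\qquad|\xi_T-y|\le C_0s .$$
Set $\cI_s:=\inf_{\cA}I(B)$.

\begin{lem}\label{l.up}
We have $\ \min(D_s^2,\,s\cS_s)\ge\min(s\cI_s,\,25L^2)-C\log L$.
\end{lem}
\pf Clearly $\cS_s\ge\cI_s$. Let $T_1<T_2<\dots$ be the successive entrance times of $Z$ into $\bar O$, separated by exits from $O'$. Decompose $\{Z_s\in E\}$, for $E$ a small ball around $z'$, according to the last $T_i$ before $s$. The kernel killed outside $O'$ is at most $p$, which is bounded on $[0,1]\times\partial O\times E$. Letting $E$ shrink to $z'$, and using that the causal relation is closed, we get
$$p_s(z,z')\le C\sum_i\PP\big(T_i\le s,\ \xi_{T_i}\in J^-(y),\ |\xi_{T_i}-y|\le C_0s\big).$$
From $\bar O$, the probability of leaving $O'$ within time $s$ is less than $1/2$. So the sum is at most $2\,\PP(I(B)\ge\cI_s)$, and Lemma \ref{l.prob} applies. \fin

\begin{lem}\label{l.path}
Let $B\in\cA$, with $sI(B)\le25L^2$, be restricted to $[0,T]$. Let $\theta$ be its direction at a time when $B^0$ is maximal, and $h:=s\max\sqrt{Q_\theta(B)}$. Then $T\ge2s/L^2$, $B$ is bounded on $[0,s/L^2]$, and
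$$c/s\le\max B^0\le CL^2/s,\qquad s^2\le h^2\le Cs^4\exp\sqrt{sI(B)} .$$
Moreover $B$ extends to an admissible control $f$, within $Ch$ of a segment $\ell\hth$, such that $\Xi(f)=y$ and $\int\lp\hth f\ge cs/L^2$.
\end{lem}
\pf Comparing with $\bar B$, we see that $B$ moves by at most 6 in any time $s/L^2$. Since $c\le\int B^0\le C$, this gives the assertions on $T$, on $[0,s/L^2]$ and on $\max B^0$.

Let $U$ be the point where $B^0$ is maximal, and $b$ any other point of the path. The path $\bar B$ has length at most $\sqrt{sI(B)}$, and $B_T$ is bounded. Hence $U^0\lp Ub\,b^0\le C\exp\sqrt{sI(B)}$. Now $\lp Ub\ge\frac12U^0\lp\hth b$, so that $(U^0)^2Q_\theta(b)\le C\exp\sqrt{sI(B)}$. This bounds $h$.

Finally, append a causal geodesic of length $O(s)$ from $\xi_T$ to $y$, and use (\ref{h2}). The interval $[0,s/L^2]$ alone contributes $cs/L^2$ to $\int\lp\hth f$. \fin

To bound the kernel from below, we translate the noise along a finite dimensional family of paths, an idea which we take from [BA-L].

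\begin{lem}\label{l.low}
Let $B^\zeta$ be paths on $[0,s]$, issued from $u$ and $o(1)$-close to admissible controls, indexed by a fixed compact convex body $\cB\subset\R^{2d+1}$. Suppose that their actions are at most $I=O(L^2/s)$, that $J(B^\zeta)\le J$, and that their lifts $G^\zeta_t$ are $s^{-C}$-Lipschitz in $\zeta$. Let $F(\zeta,\omega)$ be the final state of $G^\zeta\omega$. If some neighbourhood of $z'$ is contained in $F(\cB,\omega)$ for all $\omega\in\Omega_s$, then
$$\max(D_s^2,\,s\cS_s)\le sI+C+Cs^2J .$$
\end{lem}
\pf The constant path $\omega=u$ gives $\cS_s\le I$. Let $E$ be a Borel subset of the neighbourhood. By Lemma \ref{l.dev}, $F(\cdot,\omega)$ is $s^{-C}$-Lipschitz, so that $\{\zeta\,|\,F(\zeta,\omega)\in E\}$ has measure at least $s^{C}{\rm vol}(E)$. Apply Lemma \ref{l.tube} to each $B^\zeta$, and integrate over $\zeta$. By Fubini's theorem,
$$\PP(Z_s\in E)\ge\exp\big(-I/2\sigma^2-CsJ-C/s\big)\,{\rm vol}(E).$$
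Now let $E$ shrink to $z'$. \fin

The covering hypothesis will always come from Brouwer's theorem: if a continuous map is uniformly close to a diffeomorphism of $\cB$, its image contains a fixed neighbourhood of the image of the centre.

The last lemma corrects a path which nearly reaches $z'$, by inserting a cheap loop. Given a path $B$ and a time $t_*$, let $AX$ be the derivative of $\Xi$ when a segment $X\in\R^{1,d}$ is inserted at time $t_*$.

\begin{lem}\label{l.ins}
Fix $\e>0$. Let $B$ be a piecewise geodesic path issued from $u$, of duration $T\le(1-\e)s$ and action $I=O(L^2/s)$, with $J(B)=O(L/s^2)$. Suppose that it is $o(1)$-close to an admissible control, and that its final state is within $s^{2/3}$ of $z'$. Suppose that $A^{-1}$ is bounded and that $V:=A^{-1}(y-\Xi(B))$ is future timelike. Setting $U=B_{t_*}$ and $\tau^2=\lp VV$, suppose finally that
\begin{equation}\label{hyp}
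|V|\le sL^C,\qquad s\lp UV=o(\tau^2),\qquad\lp V{A^{-1}d\Xi(B)(B'-B)}=o(\tau^2),
\end{equation}
uniformly over the measurable paths $B'$ with $\dist(B,B')\le C_1s$. Then
$$\max(D_s^2,\,s\cS_s)\le sI+o(L^2).$$
\end{lem}
\pf As $\lp UV\ge\tau$, we have $s=o(\tau)$. Put $W=V/\tau$. The Euclidean norm of the rest frame of $W$ satisfies
\begin{equation}\label{norm}
|X|_W^2=2\lp WX^2-\lp XX\le2\lp WX^2+|X|^2 .
\end{equation}
Let $s'=s-T-s^{3/2}$, so that $\e s/2\le s'\le s$. Define $\varrho\to\infty$ by $\cosh\varrho=2\tau/s'$. Take $U_0,\dots,U_d$ at distance $\varrho$ from $W$, in the directions of the vertices of a regular simplex. Then $V=\frac{s'}{2(d+1)}\sum U_i$.

For $\zeta\in\R^{d+1}$ with $|\zeta|\le1/4$, consider the following loop, of duration $s'$. It goes from $U$ to $W$, then to each $U_i$ and back to $W$, and returns to $U$, at constant speed and in total time $s'/4$. It pauses at $U_i$ during $\frac{s'}{2(d+1)}(1+\zeta_i)$, and spends the remaining time at $W$. By (\ref{hyp}) its length is $O(\log L)$, so that its action is $o(L^2/s)$. The integral of this loop is
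$$V+\tau\,\mathcal T\zeta+X,\qquad|X|_W\le Cs\lp UW+C\tau/\varrho=o(\tau),$$
where $\mathcal T$ is a linear isomorphism, bounded with bounded inverse for $|\cdot|_W$. Its norm as a control is $O(|V|)$.

Insert the loop in $B$ at time $t_*$. Append a geodesic of duration $s^{3/2}$, from $B_T$ to a point $w$ in the ball of radius $\sqrt s$ around $B_T$. This defines a family indexed by $\zeta$ and by $w$, rescaled to a fixed ball. Its actions are at most $I+o(L^2/s)$, and $J=O(L/s^2)$. Its lifts are $s^{-C}$-Lipschitz, since $\zeta$ acts only on the pauses and $w$ only on the last piece.

Now perturb these paths by $\omega\in\Omega_s$. By (\ref{h1}), used in the frame of $W$, the integral of the loop changes by $O(s\tau)$ in the norm $|\cdot|_W$. The piece $B$ becomes some $B'$ as in (\ref{hyp}), with $\|B'-B\|=O(s)$. By Taylor's formula the final point $\xi_s$ satisfies
$$A^{-1}(\xi_s-y)=\tau\,\mathcal T\zeta+X'+A^{-1}d\Xi(B)(B'-B)+O(s^{3/2}),\qquad|X'|_W=o(\tau).$$
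By (\ref{hyp}) and (\ref{norm}), the last two terms are also $o(\tau)$ for $|\cdot|_W$. The final velocity is $\Pi(B)w+O(sL^C)$, while $\Pi(B)B_T=v+O(s^{2/3})$. After rescaling the position by $\tau$ and the velocity by $\sqrt s$, Brouwer's theorem applies, and Lemma \ref{l.low} concludes. \fin

\section{Proof of Theorem \ref{th.G}}\label{sec.P}

We divide the proof into eight parts. The first two give 1), the next two give 2), and the others deal with light rays.

\step{i}{Both $D_s$ and $\sqrt{s\cS_s}$ are at most $\ 4L+\log(\varphi(sL^2)+s^2)+o(L)$.}

Put $r=sL^2$, and let the pair $k_i=k_i^0\hth_i$ realize $\varphi(r)$. If one of its vectors vanishes, give it the direction of the other. Let $U_i\in\Hy$ have direction $\theta_i$ and $U_i^0=1+k_i^0\sqrt L/s$, and let $w=\Pi(k_1,k_2)^{-1}v_r$. We have
$${\textstyle\frac14}U_1^0U_2^0|\theta_1-\theta_2|^2\le\lp{U_1}{U_2}\le{\textstyle\frac12}U_1^0U_2^0|\theta_1-\theta_2|^2+2\,\frac{\max U_i^0}{\min U_i^0}\,.$$
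Hence the length $\Lambda$ of the polygon $u,U_1,U_2,w$ satisfies
$$e^\Lambda\le C\,U_1^0\lp{U_1}{U_2}U_2^0\le CL^2s^{-4}(\varphi(r)+s^2),$$
and also $\Lambda\ge cL$.

Write the points of the middle side as $\alpha U_1+\alpha'U_2$, and cut the polygon into two halves where $\alpha U_1^0=\alpha'U_2^0$. Before the cut, (\ref{h3}) and the lower bound on $\lp{U_1}{U_2}$ give $\alpha'U_2^0|\theta_1-\theta_2|\le\sqrt2$, and symmetrically after it. It follows that $|b-b^0\hth_i|\le C$ at every point $b$ of the $i$-th half.

Run through the polygon at constant speed, in time $(1-2\e)s$. By (\ref{h3}), the $i$-th half contributes at most $CU_i^0s/L$ to $\int B^0$. A pause of at most $s/\sqrt L$ at $U_i$ brings this contribution to $k_i^0+O(s)$. The path $B$ so obtained is within $O(s)$ of the pair, so that $\Xi(B)=y_r+O(s)$.

Apply Lemma \ref{l.ins}, with $t_*$ the final time. Then $A=\Pi(B)$ and $AV=rv+O(s)$. So $|V|$ and $\tau$ are both of order $sL^2$, $U$ is bounded, and (\ref{hyp}) holds. The action is $\Lambda^2/((1-2\e)s)$, and $\e$ is arbitrary.

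\step{ii}{The Varadhan formula.}

By $(i)$ and Lemmas \ref{l.up} and \ref{l.path}, both $D_s$ and $\sqrt{s\cS_s}$ lie between $2L-o(L)$ and $4L+o(L)$. Fix $\kappa<4$ and a small $\e>0$, and let $O$ have radius $\e$. We shall prove that if $B\in\cA$ and $sI(B)\le\kappa^2L^2$, then
\begin{equation}\label{claim}
\max(D_s^2,\,s\cS_s)\le sI(B)+C\sqrt\e\,L^2+o(L^2),
\end{equation}
with $C$ independent of $\e$ and $\kappa$. With Lemma \ref{l.up}, this gives $\limsup|D_s^2-s\cS_s|/L^2\le C\sqrt\e+16-\kappa^2$, whence 1).

Let $\theta,h,f$ be given by Lemma \ref{l.path}. Here $h\le Cs^{2-\kappa/2}$, so that $h$ is negligible against any power of $L$.

We first gain some time. Put $\lambda=1+\e$, and let $B^\lambda_t$ be the point of $\Hy$ with spatial part $\lambda\vec B_t$. This map of $\Hy$ is $\lambda$-Lipschitz, and moves each point by at most $\log\lambda$. Moreover
$$\lambda^{-1}B^\lambda=B-\chi u,\qquad(1-\lambda^{-2})/2B^0\le\chi\le1 .$$
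Let $T_0\le T$ be the last point of the grid, and let $f_1$ be $\lambda^{-1}\overline{B^\lambda}$ on $[0,T_0]$, and 0 afterwards. By (\ref{h1}), Schwarz's inequality and Lemma \ref{l.path}, the interpolation changes the control by at most
$$C\Big(\sum\mu_i^2\Big)^{1/2}(\eta\max B^0)^{1/2}\le CL^2s$$
in norm. By (\ref{h1}) and (\ref{h2}), it changes $\int\lp\hth\cdot$ by at most $C(h/s)\,\eta\sum\mu_i\le CLhs$. The part of $f$ after $T_0$ is causal and has norm $O(s)$. Therefore, for small $s$,
\begin{equation}\label{slack}
\|f-f_1\|\le CL^2s,\qquad\int\lp\hth{f-f_1}\ge c\,\e s/L^2 ,
\end{equation}
with $c$ independent of $\e$.

Put $b=sL^{20}$. Let $B^\sharp$ be the path $\overline{B^\lambda}$ on $[0,T_0]$, run $\lambda/(1-b)$ times faster. As a control this is $(1-b)f_1$, and its final velocity is within $C\e$ of $v$. Complete $B^\sharp$ by a geodesic of duration $\e^{3/2}s/L^2$, leading to $\Pi((1-b)f_1)^{-1}v$. Then $B^\sharp$ lasts at most $(1-\e/2)s$, its final state is within $O(b)$ of $z'$, and its action is at most
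$$\lambda^3I(B)/(1-b)+C\sqrt\e\,L^2/s .$$
We have $J(B^\sharp)=O(L/s^2)$, since the steps of the interpolation last at least $cs^2$ and have total length $O(L)$. Also $Q_\theta(B^\sharp)\le Ch^2/s^2$, so that $B^\sharp$ is within $Ch$ of a segment of direction $\theta$.

We now choose $t_*$. Take a small constant $\mu$, and the final portion of $B^\sharp$ on which the time component has integral $\mu$. At some time in this portion, that component is at least $\mu/s$, and so the direction is $\theta+O(h)$. Let $t_*$ be the first later time at which it equals $L^{10}$. In between, the direction changes by $O(L/L^{10})$, because the path has length $O(L)$. Hence $U=B^\sharp_{t_*}$ satisfies
$$U^0=L^{10},\qquad Q_\theta(U)\le CL^2,\qquad\lp U\hth\le CL^{-8}.$$
The control after $t_*$ has norm $O(\mu)$. Thus $A=\Pi(B^\sharp)+O(\mu)$, and $A^{-1}$ is bounded. Applying (\ref{g1}) both to $g$ and to the inserted segment, we get
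\begin{equation}\label{star}
\begin{split}
\lp\hth{A^{-1}d\Xi(B^\sharp)g}&=\int\lp\hth g+O(h\|g\|),\\
A^{-1}d\Xi(B^\sharp)(bf_1)&=b\ell\hth+O(bh),
\end{split}
\end{equation}
where $\ell=\int f_1^0$ lies between two positive constants.

Now $y=\Xi(f)$, and $f-B^\sharp$ is $(f-f_1)+bf_1$, minus the last geodesic piece. That piece has norm at most $C\e^{3/2}s/L^2$. For $\e$ small, Taylor's formula, (\ref{slack}) and (\ref{star}) give
$$V=b\ell\hth+X,\qquad|X|\le CL^2s,\qquad\lp\hth X\ge c\,\e s/L^2 .$$
So $V$ is future timelike, with $\tau^2\ge c\,\e s^2L^{18}$, whereas $s\lp UV\le Cs^2L^{12}$. If $\dist(B^\sharp,B')\le C_1s$, then by (\ref{h1}) and (\ref{h2}) we have $\|B'-B^\sharp\|=O(s)$ and $\int|\lp\hth{B'-B^\sharp}|=O(hs)$. By (\ref{star}), the last expression in (\ref{hyp}) is then $O(bhs+L^2s^2)=o(\tau^2)$. Lemma \ref{l.ins} yields (\ref{claim}).

\step{iii}{The upper bound in 2).}

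Let $\Delta_s$ be the expression stated in 2), without $o(1)$. The function $\psi(r)=\sqrt{1-e^{-r}}$ satisfies
\begin{equation}\label{psi}
\int_0^\infty(1-\psi)=2-2\log2,\qquad\int_0^\infty(\psi^{-1}-1)=2\log2,\qquad\int_0^\infty\frac{e^{-r}}{\psi}=2 .
\end{equation}
Through a regular minimizing pair, choose a $(d+1)$-dimensional manifold of pairs on which $\Xi$ is a diffeomorphism. Let $\zeta=(k_1,k_2,w)$ range over a small ball $\cB$ in its product with $\Hy$, centred at the point which $F_0(\zeta):=(\Xi(k_1,k_2),\Pi(k_1,k_2)w)$ maps to $z'$. Then $F_0$ is a diffeomorphism on $\cB$.

Let $U_i$ have the direction of $k_i$, and $U_i^0=Lk_i^0/s$. The polygon $u,U_1,U_2,w$ has length
$$\Lambda=4\log(L/s)+\log\big(8\lp u{k_1}\lp{k_1}{k_2}\lp{k_2}w\big)+o(1).$$
Let $B^\zeta$ run through it at speed $\beta\psi(r)$, where $r$ is the distance along the polygon to the nearer of $U_1,U_2$, and $\beta$ makes the duration equal to $s$. By (\ref{psi}),
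$$\beta s=\Lambda+8\log2+o(1)\sim4L ,$$
and the action $I$ equals $\beta(\Lambda-8+8\log2+o(1))$. Thus $\sqrt{sI}=\Lambda+8\log2-4+o(1)$, which exceeds $\Delta_s$ by as little as we wish if $\cB$ is small.

We have $J=O(L/s)$. Explicitly $r=2\log\cosh(\beta(t-t_i)/2)$, where $t_i$ is the time of passage at $U_i$. The vertices, $\beta$ and the $t_i$ are smooth in $\zeta$, with derivatives $O(s^{-C})$, so that the lifts are $s^{-C}$-Lipschitz.

Cut the polygon at the midpoint of the middle side. By (\ref{h3}) and (\ref{psi}), on the $i$-th half $B^\zeta=\alpha U_i+O(1)$, with $\alpha\ge0$ and $\int\alpha\,dt\sim4/\beta\sim s/L$. So $B^\zeta$, and by (\ref{h1}) also $G^\zeta\omega$, is $o(1)$-close to the pair $(k_1,k_2)$. Hence $F(\cdot,\omega)\to F_0$ uniformly, and Lemma \ref{l.low} gives $D_s\le\Delta_s+o(1)$.

\step{iv}{The lower bound in 2).}

By Lemma \ref{l.up}, it suffices to show that for each $\e>0$ there is a ball $O$ such that $\sqrt{s\cI_s}\ge\Delta_s-\e$ for small $s$. If not, by interpolating we find a sequence $s\to0$ and paths $B$, of duration at most $s$ and action $I\le(\Delta_s-\e)^2/s$, which are $o(1)$-close to admissible controls and whose final states tend to $z'$. Their length is at most $(4+o(1))L$. We pass freely to subsequences.

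Let $S$ be the set of times at which $B^0\ge s^{-3/4}$. Its complement contributes $o(1)$ to $\|B\|$. There cannot be three times $t_1<t_2<t_3$ in $S$ such that the direction at $t_2$ stays apart from the two others, since the length would then be at least $\frac92L-C$. Consequently the directions taken on $S$ accumulate on at most two points, and if there are two, they are visited one after the other. The limit cannot be a single segment, since no light ray joins $x$ to $y$.

So a time outside $S$ splits $B$ into two halves, such that the direction converges to $\theta_i$, uniformly on the part of $S$ in the $i$-th half. The control $B$ converges to a pair $k_i=k_i^0\hth_i$, with $k_i^0>0$, $\theta_1\ne\theta_2$ and $\Xi(k_1,k_2)=y$. The last point of $B$ converges to $w=\Pi(k_1,k_2)^{-1}v$.

Let $\rho=\dist(u,B)$, and let $\rho_i\ge L-C$ be its maximum on the $i$-th half. On that half put $\Psi=\psi(\rho_i-\rho)$. As the integral of $e^\rho$ there tends to $2k_i^0$,
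$$\int\Psi^2dt\le s-\sum_i(2k_i^0+o(1))\,e^{-\rho_i}.$$
Cut the path at the first and last times, in each half, at which $\rho=\rho_i-\sqrt L$. These four times are in $S$. Each of the two inner pieces climbs to $\rho_i$ and comes back, so that by (\ref{psi}) the integral of $\Psi$ along it, with respect to arc length, is at least $2(\sqrt L-2+2\log2)+o(1)$. On the three outer pieces $\Psi\ge1-e^{-\sqrt L}$, and their lengths are at least, up to $o(1)$,
$$\rho_1-\sqrt L,\qquad\rho_1+\rho_2-2\sqrt L+\log{\textstyle\frac12}\lp{\hth_1}{\hth_2},\qquad\rho_2-\sqrt L+\log\lp{\hth_2}w .$$
The squared speed is at least $2\beta\Psi$ times the speed, minus $\beta^2\Psi^2$, for any $\beta>0$. Moreover $4\beta\rho+2\beta^2k^0e^{-\rho}\ge4\beta(1+\log(\beta k^0/2))$ for all $\rho$. Adding up, we obtain
$$I\ge2\beta\Big(\log\big(8\beta^4\lp u{k_1}\lp{k_1}{k_2}\lp{k_2}w\big)-4+o(1)\Big)-\beta^2s .$$
For $\beta=\Delta_s/s\sim4L/s$, the bracket is at least $\Delta_s+o(1)$. Thus $sI\ge\Delta_s^2-o(L)$, a contradiction.

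It remains to note that the end points of the light rays from $x$, together with the critical values of $\Xi$ on non-zero pairs, form a null set by Sard's theorem. This set is closed in $I^+(x)$, by the compactness in Lemma \ref{l.dev}.

\step{v}{Assertion 3).}

By $(i)$ and Lemma \ref{l.up}, we only have to exclude a sequence of paths of $\cA$ with $sI(B)\le\kappa^2L^2$, $\kappa<4$. For such a sequence $h\to0$. Along a subsequence, the developments of the controls $f$ of Lemma \ref{l.path} converge uniformly to a light ray $\gamma$ from $x$ to $y$, with $\dot\gamma(0)=k$.

As $\gamma$ has no point conjugate to $x$, the map $\exp_x$ is a local diffeomorphism along $[0,k]$. So these curves lift to curves from 0 to $k$ in $T_x\M$. They are causal, and timelike at the start. By Gauss' lemma, as in ([O], Lemma 5.33), the lift enters the future timecone at once, and its pseudo-norm then never decreases. This is absurd, since $k$ is null.

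\step{vi}{The first statement of 5).}

Take $\gamma,k,m$ as in (\ref{fer}); any $m$ close to 1 will do. Let $f$ be admissible, with $\Xi(f)=y_\rho$ and $\rho\ge0$. Suppose that $f$ is within $h$ of a segment $\ell\hth$ close to $k$, and that $\delta:=h+\rho$ is small. Since $\Xi(\ell\hth)=y+O(\delta)$, the inverse function theorem gives
\begin{equation}\label{st1}
k_2(\theta)=(\ell-mk^0)\hth+O(\delta),\qquad r(\theta)=O(\delta).
\end{equation}
Then $\lp\hth{k_2(\theta)}=O(\delta^2)$, as $k_2(\theta)$ is null. Applying (\ref{g2}) to $f$ and to the pair in (\ref{fer}), and subtracting, we get
\begin{equation}\label{st2}
\lp\nu v\,(r(\theta)-\rho)=\int\lp\hth f+O(\delta^2).
\end{equation}

Now $(i)$ gives $D_s\le(4-2\vartheta)L+o(L)$. Suppose that there is a sequence of paths of $\cA$ with $sI(B)\le\kappa^2L^2$ and $\kappa<4-2\vartheta\le3$. By Lemma \ref{l.path}, $h^2\le Cs^{4-\kappa}=o(s/L^2)$, and a subsequence converges to a light ray. By (\ref{st1}) and (\ref{st2}) with $\rho=0$,
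$$cs/L^2\le r(\theta)\le Ch,\qquad\varphi(r(\theta))\le Ch^2\le Cs^{4-\kappa}.$$
This contradicts $\varphi(r)=r^{2\vartheta+o(1)}$, and Lemma \ref{l.up} concludes.

\step{vii}{Under the hypothesis of 4), $\varphi(r)$ is of order $r$.}

By $(vi)$, this will prove 4). Let $\gamma$ be a light ray from $x$ to $y$ containing a point $\gamma(m_0)$ conjugate to $x$, so that $0<m_0<1$. Let $K$ be a Jacobi field vanishing at 0 and $m_0$. We work in $\dot\gamma^\perp/\R\dot\gamma$, trivialized by parallel transport and endowed with the scalar product $(\cdot,\cdot)=-\lp\cdot\cdot$. Put $\varkappa=K'(m_0)\ne0$.

Let $R_\e$ be a one-parameter group of rotations of $\R^d$ such that $R_\e k$ has derivative $\varkappa$ at $\e=0$. Fix $0<m<1$. As $y$ is not conjugate to $x$, we can solve $\Xi(mk',(1-m)R_\e k')=y_r$ for a null $k'$ near $k$ and a real $r$, smoothly in $\e$. We get light rays $\gamma_\e$ on $[0,1]$, broken at $m$.

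For any such family, with variation field $Y$, the product $\lp Y{\dot\gamma_\e}$ is constant on each piece, and zero on the first. Hence
\begin{equation}\label{var}
-r'(\e)\,\lp{v_r}{\dot\gamma_\e(1)}=\lp{Y(m)}{\dot\gamma_\e(m+)-\dot\gamma_\e(m-)} .
\end{equation}
So $r'(0)=0$ and $r''(0)\lp v{\dot\gamma(1)}=(Y_m(m),\varkappa)$. Here $Y_m$ is the unique continuous, piecewise Jacobi field which vanishes at 0 and 1 and whose derivative jumps by $\varkappa$ at $m$.

This field depends continuously on $m$, and $Y_{m_0}=-K1_{[0,m_0]}$. The Wronskian of $Y_m$ and $K$ vanishes on $[0,m]$, so that
$$(Y_m(m),K'(m))=(Y_m'(m-),K(m))=(m_0-m)(\varkappa,\varkappa)+o(m-m_0).$$
As $Y_m(m)\to0$ and $K'(m)=\varkappa+O(m-m_0)$, we find $r''(0)>0$ for $m$ slightly less than $m_0$. Since $\varphi(r(\e))\le C\e^2$, this gives $\varphi(r)\le Cr$.

Conversely, a pair $f$ realizing $\varphi(\rho)$ is within $h=C\sqrt{\varphi(\rho)}$ of a segment $\ell\hth$. Along subsequences $\rho\to0$, this segment converges to a light ray $k=k^0\hth_0$ from $x$ to $y$. Since $\exp_x$ is a local diffeomorphism at $k$, we have $\ell\hth=k+O(h+\rho)$. Then (\ref{g2}), applied at $k$, gives
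$$-\rho\lp\nu v=\int\lp{\hth_0}f+O((h+\rho)^2)\ge-C(h+\rho)^2 .$$
Hence $\rho\le Ch^2$, that is to say $\varphi(\rho)\ge c\rho$.

\step{viii}{At a caustic point of type $A_j$, $\varphi(r)$ is of order $r^{2j/(j+1)}$.}

Apply (\ref{var}) to the family (\ref{fer}). As $\gamma(m)$ is not conjugate to $x$, the vectors $Y(m)$ span $\dot\gamma(m-)^\perp$ modulo $\dot\gamma(m-)$. So $|\nabla r(\theta)|$ is comparable to the angle at the break. On the axis of $w_1$, this gives $\varphi(r)\le Cr^{2j/(j+1)}$.

For the converse, take $f,h,\rho$ as at the end of $(vii)$. If the limiting ray is not $\gamma$, then $\rho\le Ch^2$ as before. If it is $\gamma$, use that $|r|\le C|\nabla r|^{(j+1)/j}$ for the normal form. By (\ref{st1}) and (\ref{st2}),
$$\rho\le r(\theta)+C\delta^2\le C(h+\rho)^{(j+1)/j}.$$
In both cases $h\ge c\rho^{j/(j+1)}$. So $(vi)$ applies with $\vartheta=j/(j+1)$, and Theorem \ref{th.G} is proved. \fin

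\section{The case of the Schwarzschild space}\label{sec.S}

Let $\M=\R\times\,]R,\infty[\,\times\mathbb S^2$, with the metric
$$(1-R/r)\,dt^2-(1-R/r)^{-1}dr^2-r^2|d\theta|^2 .$$
It is globally hyperbolic. The diffusion is killed at $r=R$, as in [F-LJ1]. A non-radial light ray stays in a plane through the centre, and its polar angle in that plane is monotone. We call the total variation of this angle the \emph{sweep} of the ray.

\begin{theo}
Let $x=(t,r,\theta)$ and $y=(t',r',\theta')\in I^+(x)$, with $\theta'\ne\pm\theta$. If some light ray of sweep greater than $\pi$ joins $x$ to $y$, then
$$\log p_s(z,z')\sim-\frac{9\,(\log s)^2}{2\sigma^2s}\,.$$
Otherwise the same holds with 16 in place of 9.
\end{theo}
\pf Along a light ray from $x$, with polar angle $\phi$ counted from $x$, we have $r^2\dot\phi=b$ and $\ddot r=(r-\frac32R)\,b^2/r^4$. The reflection in the plane of the ray splits the Jacobi equation into two scalar equations.

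The rotations about the axis through $x$ provide the Jacobi field $K=r\sin\phi$, normal to the plane. It satisfies $\ddot K=-qK$, with $q=3Rb^2/2r^5>0$. As the Ricci tensor is zero, the other equation is $\ddot K=qK$, of which no non-zero solution vanishes twice.

So the points conjugate to $x$ are exactly those where $\phi$ is a non-zero multiple of $\pi$. Since $\theta'\ne\pm\theta$, the point $y$ is not one of them, and assertions 3) and 4) of Theorem \ref{th.G} apply. \fin

For instance, take $r=r'=3R/2$ and $t'-t=\frac{3\sqrt3}2R\phi$, and let $\theta'$ be obtained by moving $\theta$ through an arc $\phi\notin\pi\mathbb Z$ of a great circle, with $\phi>\pi$. A circular photon orbit joins $x$ to $y$, and the constant is 9. At almost every nearby point $y$, it is 16.

\bigskip\bigskip
\centerline{\Large\bf REFERENCES}
\bigskip
{\parindent=0pt\parskip=5pt

{\bf [A-P-R]} Anceschi F., Polidoro S., Rebucci A. \ {\it Harnack inequality and asymptotic lower bounds for the relativistic Fokker-Planck operator.} arXiv:2211.05736.

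{\bf [B-B-C-N]} Barilari D., Boscain U., Charlot G., Neel R.W. \ {\it On the heat diffusion for generic Riemannian and sub-Riemannian structures.} Int. Math. Res. Not., 2017.

{\bf [BA-L]} Ben Arous G., L\'eandre R. \ {\it D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II).} Probab. Theory Related Fields 90, 377-402, 1991.

{\bf [D]} Dudley R.M. \ {\it Lorentz-invariant Markov processes in relativistic phase space.} Ark. Mat. 6, 241-268, 1966.

{\bf [F1]} Franchi J. \ {\it Small time asymptotics for an example of strictly hypoelliptic heat kernel.} S\'eminaire de Probabilit\'es XLVI, Springer, 2014.

{\bf [F2]} Franchi J. \ {\it Exact small time equivalent for the density of the circular Langevin diffusion.} arXiv:1510.04070.

{\bf [F3]} Franchi J. \ {\it Small time equivalents for the density of a planar quadratic Langevin diffusion.} Bull. Soc. Math. France 147, 545-606, 2019.

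{\bf [F-LJ1]} Franchi J., Le Jan Y. \ {\it Relativistic diffusions.} arXiv preprint, March 2004.

{\bf [F-LJ2]} Franchi J., Le Jan Y. \ {\it Relativistic diffusions and Schwarzschild geometry.} Comm. Pure Appl. Math. 60, 187-251, 2007; arXiv:math/0410485.

{\bf [G]} Gerhold S. \ {\it The Hartman-Watson distribution revisited: asymptotics for pricing Asian options.} arXiv:1011.4830.

{\bf [H]} H\"ormander L. \ {\it Hypoelliptic second order differential equations.} Acta Math. 119, 147-171, 1967.

{\bf [L]} L\'eandre R. \ {\it Majoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee}, Probab. Theory Related Fields 74, 1987; and {\it Minoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee}, J. Funct. Anal. 74, 1987.

{\bf [O]} O'Neill B. \ {\it Semi-Riemannian geometry.} Academic Press, 1983.

{\bf [P]} Perruchaud P. \ {\it Small time expansion for a strictly hypoelliptic kernel.} arXiv:2301.06904.

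{\bf [Pk]} Perlick V. \ {\it Gravitational lensing from a spacetime perspective.} Living Rev. Relativ. 7, 2004.

{\bf [T]} Tardif C. \ {\it A Poincar\'e cone condition in the Poincar\'e group.} arXiv:1201.4575.

{\bf [V]} Varadhan S.R.S. \ {\it On the behavior of the fundamental solution of the heat equation with variable coefficients.} Comm. Pure Appl. Math. 20, 431-455, 1967.

}

\end{document}
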